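\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bias}{\mathfrak{b}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Sample and Query Complexity of\\ Learning a Gaussian from Truncated Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many samples are needed to estimate the mean and covariance of a $d$-variate normal distribution that is observed only on an arbitrary set of measure at least $\alpha$, given by a membership oracle. For accuracy $\eps$ the answer is $\Theta((d^2+\alpha^{-4})/\eps^2)$, with no logarithmic factors, and it is attained in time polynomial in $d$, $1/\alpha$ and $1/\eps$. Earlier bounds multiplied $d^2/\eps^2$ by a function of $\alpha$. We also show that the optimal total number of samples and oracle queries is $(d^2/\alpha+\alpha^{-4})/\eps^2$, up to an arbitrarily small power of $\alpha$. One algorithm attains both bounds.
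\end{abstract}

\section{Introduction}

Data are truncated when every observation outside some set $S$ is lost without trace. Recovering a normal distribution from such data is a problem that goes back to Galton, Pearson and Fisher. Daskalakis, Gouleakis, Tzamos and Zampetakis~\cite{DGTZ} gave the first efficient algorithm in high dimensions. They assume a membership oracle for $S$ and a lower bound $\alpha$ on its measure. For constant $\alpha$ they reach accuracy $\eps$ with $\tilde O(d^2/\eps^2)$ samples and queries.

The factor hidden in this bound is $\exp(\mathrm{poly}(1/\alpha))$. Karatapanis, Kontonis and Tzamos~\cite{KKT} made the time and the number of queries polynomial in $1/\alpha$. Their sample bound is even polylogarithmic in $1/\alpha$, but for the task of fitting the \emph{truncated} distribution in Kullback--Leibler divergence. Passing from such a fit to the parameters, by the Carbery--Wright inequality~\cite{CW}, costs a factor $\alpha^{-4}$. This route therefore gives at best $d^2\alpha^{-4}/\eps^2$ samples.

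To see what one might hope for, truncate $\normal(0,I)$ to the slab $|x_1|\le\alpha$. The statistic $x_1^2$ has variance of order $\alpha^4$. The $d$ statistics $x_1,x_1x_2,\dots,x_1x_d$ have variance of order $\alpha^2$, and the other monomials of degree at most two are unaffected. The inverse variances add up to about $\alpha^{-4}+d\alpha^{-2}+d^2$, which is of order $d^2+\alpha^{-4}$. Our main result is that no set needs more samples than this.

\begin{theorem}\label{thm:main}
Fix $\eta>0$. There is an algorithm with the following guarantee. It is given $\alpha,\eps\in(0,1)$, oracle access to a measurable set $S\subseteq\reals^d$ of measure at least $\alpha$ under an unknown $\normal(\mu,\Sigma)$ with $\Sigma\succ0$, and samples from $\normal(\mu,\Sigma)$ truncated to $S$. It uses
\[
O\Big(\frac{d^2+\alpha^{-4}}{\eps^2}\Big)\ \text{samples}
\qquad\text{and}\qquad
O\Big(\alpha^{-\eta}\cdot\frac{d^2/\alpha+\alpha^{-4}}{\eps^2}\Big)\ \text{queries},
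\]
runs in time $\mathrm{poly}(d,1/\alpha,1/\eps)$, and with probability at least $99\%$ returns $\hat\mu,\hat\Sigma$ such that
\begin{equation}\label{eq:goal}
\|\Sigma^{-1/2}(\mu-\hat\mu)\|_2\le\eps
\qquad\text{and}\qquad
\|I-\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}\|_F\le\eps .
\end{equation}
The implied constants depend only on $\eta$.
\end{theorem}

In particular, truncation costs only a constant factor in samples as long as $\alpha\ge d^{-1/2}$. The next theorem shows that the sample bound is optimal in the whole range of parameters. It also shows that neither exponent of $\alpha$ in the total cost can be lowered.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ such that the following holds for all $d\ge1$, $\alpha\in(0,1)$ and $\eps\le c$. If an algorithm attains \eqref{eq:goal} with probability $99\%$ on every instance, using $n$ samples and $q$ adaptive queries, then
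\[
n\ge c\,\frac{d^2+\alpha^{-4}}{\eps^2}
\qquad\text{and}\qquad
n+q\ge c\,e^{-C\eps\sqrt{\log(1/\alpha)}}\cdot\frac{d^2/\alpha+\alpha^{-4}}{\eps^2}.
\]
\end{theorem}

We do not close the remaining subpolynomial gap in the total cost, and we have not tried to make the constants practical.

\paragraph{Overview of the Techniques.}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. The upper bound faces two difficulties. First, a strong convexity argument sees only the smallest eigenvalue of the information matrix, whereas we need the whole spectrum. Second, the number of samples may be proportional to the number of parameters. A nonlinear estimator can then leak error from the many well-determined directions into the few poorly determined ones.

We handle the second difficulty by making the problem almost linear. We add a little noise to a sample $X$, and use the oracle and a \emph{reference} Gaussian to draw a partner $X'\in S$ from the noisy point. Given the unordered pair, the log-odds of which point is the sample are linear in the unknown parameters. They are also small, so least squares has small bias. The information in a pair is governed by how well a quadratic $p(X)$ can be predicted from the noisy point. Lemma~\ref{lem:unpred} bounds this in every subspace of quadratics, and the bound improves exponentially in $k/d$, where $k$ is the dimension of the subspace. Pooling several noise levels and query limits then gives the spectrum suggested by the slab (Proposition~\ref{prop:spectrum}). Finally we use three regressions: one for the few worst directions, one for roughly the next $d$, and one for all the others.

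\paragraph{Related work.}
The closest results are \cite{DGTZ,KKT}, discussed above, and the extension of \cite{DGTZ} to exponential families in \cite{LWZ}. Another line of work removes the oracle and restricts the shape of $S$ instead \cite{KTZ,LMZ,LSSW,VW}. For halfspaces of measure at most $0.99$, the algorithm of \cite{LSSW} uses $d^2\,\mathrm{polylog}(1/\alpha)/\eps^2$ samples. V\'ari-Kakas and Wiedmer \cite[Section 4.3]{VW} show in their setting that a polynomial dependence on $1/\alpha$ is unavoidable. Our lower bound on samples is elementary. The contributions here are the matching upper bound and the two bounds involving queries.

Several ingredients are borrowed. From \cite{DGTZ} we take the initialization by empirical moments and the use of random sets in lower bounds. Comparing a sample with a perturbed copy is conditional noise-contrastive estimation~\cite{CG}, and conditioning on a noisy copy is the idea behind recovery likelihood~\cite{Gao}. That distance from low rank improves the anti-concentration of a single Gaussian quadratic is known; see~\cite{KSSS}.

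\section{Preliminaries}

\paragraph{Notation.}
We write $|x|$ for the Euclidean norm, and $\|A\|_2$ and $\|A\|_F$ for the spectral and Frobenius norms. The Frobenius distance from a matrix $G$ to the matrices of rank at most $r$ is $\dist_r(G)$. We identify measures with their densities. Running time counts arithmetic operations, Gaussian draws and eigendecompositions.

\paragraph{Quadratic Polynomials and Their Norms.}
Let $\Pol$ be the space of polynomials of degree at most two on $\reals^d$, modulo constants. For $p(x)=\frac12x^TAx+b^Tx$ with $A$ symmetric, put
\[
\|p\|^2=\|A\|_F^2+|b|^2,\qquad \|p\|_{\op}=\|A\|_2+|b|.
\]
The \emph{coordinates of} a Gaussian $\gamma'$ are affine coordinates in which it is $\normal(0,I)$, and $\|p\|_{\gamma'}$ is the norm computed in them. The eigenvalues of a quadratic form $J$ on $\Pol$ are $\lambda_1(J)\le\lambda_2(J)\le\cdots$. A condition on an index above $\dim\Pol$ is void, and ``$k$ eigenvectors'' means all of them if $k>\dim\Pol$.

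\paragraph{Truncated Gaussian and Reference Gaussian.}
Let $\gamma^*=\normal(\mu,\Sigma)$, let $P$ be its truncation to $S$, and write $\|\cdot\|_*=\|\cdot\|_{\gamma^*}$. The algorithm maintains a reference Gaussian $\gamma$, and we work in its coordinates unless we say otherwise. Then
\[
\gamma^*\propto e^{\Delta}\gamma,\qquad \Delta(x)=\tfrac12x^T(I-T)x+h^Tx,
\]
where $T$ is the precision matrix of $\gamma^*$. In the coordinates of $\gamma'\propto\exp(-\frac12x^TT'x+h^Tx)$, the polynomial $p$ has coefficients
\begin{equation}\label{eq:coords}
T'^{-1/2}AT'^{-1/2}\qquad\text{and}\qquad T'^{-1/2}(b+AT'^{-1}h).
\end{equation}
In particular, if $\|\Delta\|_{\op}\le0.1$ in the coordinates of either $\gamma$ or $\gamma^*$, then passing between them changes each of the two norms by a factor of at most $2$.

\paragraph{Parameters.}
Fix $\theta\le\min\{10^{-3},\eta/80\}$ with $1/\theta$ an integer. For a large constant $C_0$ define
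\begin{gather*}
\zeta^{-1}=C_0\max\{\alpha^{-1},\min\{\alpha^{-2},\sqrt d\}\},\qquad
\kappa=\zeta^\theta,\qquad \ell=\log(1/\zeta),\qquad k_0=\lceil\ell^9\rceil,\\
k_1=dk_0,\qquad N=d^2+\zeta^{-4},\qquad Q=\kappa^{-40}\big(d^2/\alpha+d\zeta^{-5/2}+\zeta^{-4}\big).
\end{gather*}
The reader may think of $\zeta$ as $\alpha$. We have
\begin{equation}\label{eq:budget}
N=O(d^2+\alpha^{-4}),\qquad Q=O\big(\alpha^{-\eta}(d^2/\alpha+\alpha^{-4})\big).
\end{equation}
For the middle term of $Q$, use the AM--GM inequality if $d\le\alpha^{-2}$. Otherwise use $\zeta^{-2}=O(d)$ and $\zeta^{-1/2}=O(1/\alpha)$.

Until the end of Section~\ref{sec:upper}, $c$ and $C$ are positive constants that depend only on $\theta$, and $L$ stands for $\ell^{C}$. All three may change from line to line. We choose $C_0$ last, so we may assume that $\zeta$ is small; for instance, $L\kappa^{0.001}\le1$. A term $o(1)$ tends to $0$ with $\zeta$, uniformly in the instance.

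\subsection{Useful Concentration Results}

\begin{fact}\label{f:hyper}
Let $\gamma'$ be a Gaussian and $\nu\le\zeta^{-10}\gamma'$ a measure of mass at most $1$. If $f$ is a vector-valued polynomial of degree at most two, then $\|f\|_{L^{12}(\nu)}\le L\|f\|_{L^2(\gamma')}$ and $\nu(|f|>L\|f\|_{L^2(\gamma')})\le\zeta^{100}$.
\end{fact}

This is the hypercontractive inequality $\|f\|_{L^j(\gamma')}\le(j-1)\|f\|_{L^2(\gamma')}$ \cite[Chapter 5]{Janson} with $j=100\ell$, followed by H\"older's or Markov's inequality.

\begin{fact}\label{f:rank}
For $Z\sim\normal(0,I)$, a matrix $G$, a vector $b$ and $r\ge1$, we have $\Prob(|GZ+b|<\frac12\dist_r(G))\le e^{-r/8}$.
\end{fact}

By Anderson's inequality we may take $b=0$. Let $a_i$ be the squared singular values of $G$, capped at the $r$-th largest. Then $\sum a_i\ge\dist_r(G)^2$ and $\sum a_i^2\le(\sum a_i)^2/r$. Now take $y=r/8$ in the bound $\Prob(\sum a_i(Z_i^2-1)\le-2|a|\sqrt y)\le e^{-y}$ of \cite[Lemma 1]{LM}.

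\begin{fact}[Relative VC inequality, {\cite[Section 5.1]{BBL}}]\label{f:vc}
Let $\hat\Prob$ be the empirical law of $n$ independent draws from $\Prob$. With probability $1-\delta$, every set $E$ in a class of VC dimension $v\le n$ satisfies
$\Prob(E)\le2\hat\Prob(E)+C(v\log(en/v)+\log(1/\delta))/n$.
\end{fact}

A random $\xi\in\Pol$ has \emph{proxy} $\mathcal C$ if $\E e^{\ip p\xi}\le e^{\ip p{\mathcal Cp}/2}$ for all $p$. It is then centered, with covariance at most $\mathcal C$. A union bound over a net of the sphere in $\reals^d$ gives the following.

\begin{fact}\label{f:net}
If $\xi$ has proxy $\sigma^2I$, then $\|\xi\|_{\op}\le C\sigma\sqrt{d+\ell}$ with probability at least $1-\zeta$.
\end{fact}

\section{Pairwise Regression for Learning Truncated Normals}\label{sec:upper}

The proof of Theorem~\ref{thm:main} has four steps.
\begin{enumerate}
\item Section~\ref{sec:anti} shows that quadratics of a truncated sample are hard to predict from a noisy copy.
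\item Section~\ref{sec:init} constructs the first reference Gaussian.
\item Section~\ref{sec:pairs} defines the pairs and bounds the spectrum of their Gram matrix.
\item Section~\ref{sec:analysis} improves the reference, round by round, until it satisfies \eqref{eq:goal}.
\end{enumerate}

\subsection{Anti-concentration of Quadratics Given a Noisy Copy}\label{sec:anti}

Let $V\subseteq\Pol$ have an orthonormal basis $p_j=\frac12x^TA_jx+b_j^Tx$, $1\le j\le k$. We consider two cases: $k=1$, where we put $r=0$, and $k\ge k_0$, where we put $r=\lceil100\ell\rceil$.

\begin{definition}[Level Function]
Let $G(x)$ be the $d\times k$ matrix with columns $\nabla p_j(x)/\sqrt k$. The level function of $V$ is $\phi(x)=\dist_r(G(x))$.
\end{definition}

For $k=1$ this is $|\nabla p_1(x)|$. Put $G_0(x)=G(x)-G(0)$ and $K=\frac1k\sum_jA_j^2$, so that $\|G_0(x)\|_F^2=x^TKx$. Let $a^2$ be the top eigenvalue of $K$, with unit eigenvector $v$.

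\begin{lemma}[Small Values of the Level Function]\label{lem:level}
Let $U\sim\normal(0,\sigma^2I)$ with $0.9\le\sigma^2\le1$.
\begin{enumerate}
\item $|\phi(x)-\phi(y)|\le|K^{1/2}(x-y)|$, $\tr K\le1$ and $a^2\le d/k$.
\item If $a\le1/\ell$, then $\Prob(\phi(U)\le1/4)\le\zeta^{10}$. If $a>1/\ell$, then $\dist_{2r}(G_0(v))\ge2a/3$.
\item For $t\ge\zeta^{10}$ we have $\Prob(\phi(U)\le t)\le Ct$. If also $t\le1/8$, the bound improves to $Cte^{-c/a^2}$.
\item If $k=1$ and both $a$ and $-a$ are eigenvalues of $A_1$, then $\Prob(\phi(U)\le t)\le Lt^2$ for $\zeta\le t\le1/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements of part 1 are immediate. Bessel's inequality gives $ka^2=\sum_{i,j}\ip{A_j}{e_iv^T}^2\le d$. We prove the next claim in Appendix~\ref{app}.

\begin{claim}\label{clm:mean}
$\E\,\phi(U)^2\ge1/3$.
\end{claim}

The function $\phi$ is $a$-Lipschitz, so $\phi(U)$ has variance at most $a^2$. If $a\le1/8$, then $\E\phi(U)\ge1/2$, and Gaussian concentration gives
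\begin{equation}\label{eq:conc}
\Prob(\phi(U)\le1/4)\le e^{-1/(32a^2)}.
\end{equation}
For $a\le1/\ell$ this is at most $\zeta^{10}e^{-1/(64a^2)}$, which proves parts 2--4 in that case.

Now let $a>1/\ell$. Orthonormality gives $\|G_0(v)\|_2^2\le1/k$. Hence $\dist_{2r}(G_0(v))^2\ge a^2-2r/k$, which proves part 2. If $\phi\le t$ at both $x$ and $x+yv$, then $|y|\dist_{2r}(G_0(v))\le2t$. So $\{\phi\le t\}$ meets each line parallel to $v$ in a set of diameter at most $3t/a$. This proves part 3 for $a\ge1/8$.

For $a,t\le1/8$, take the point of this set where the Gaussian density on the line is largest. The unit interval from that point towards the mode lies in $\{\phi\le t+a\}$. Its measure is at least $c$ times the density at the point. Integrating over the lines gives $\Prob(\phi(U)\le t)\le(Ct/a)\Prob(\phi(U)\le1/4)$, and \eqref{eq:conc} finishes part 3. In part 4, the event $\phi(U)\le t$ confines two independent coordinates to intervals of length $2t/a$.
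\end{proof}

\begin{definition}[Unpredictability]
Let $X\sim\nu$ and $Y=X+\sqrt sZ$, with $Z\sim\normal(0,I)$ independent of $X$. A polynomial $p$ is $\tau$-unpredictable at scale $s$ if $\Prob(|p(X)-p(X')|\le\tau)\le1/2$ for every $X'$ that is conditionally independent of $X$ given $Y$.
\end{definition}

The same conclusion then holds for any Gaussian noise of covariance $\succeq sI$, because such noise is obtained by perturbing $Y$ further.

\begin{lemma}[Unpredictability of Quadratics]\label{lem:unpred}
Let $\nu\le\normal(0,I)/\beta$ be a probability measure, where $\beta\ge\zeta^2$. Let $\zeta^3\le s\le\kappa$ and $\omega\ge\sqrt s$. In each of the following cases some unit $p\in V$ is $\tau$-unpredictable at scale $s$. The conditions on $\phi$ are to hold $\nu$-almost surely.
\begin{enumerate}
\item[(a)] $k=1$, $\phi\le\omega\le\kappa$, $s=\omega^2$, and $\tau=c\beta^2$.
\item[(b)] $k=1$, $\kappa\omega\le\phi\le\omega$, $\sqrt s\le\kappa^2\omega$, and $\tau=c\kappa\beta\sqrt s$.
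\item[(c)] $k\ge k_0$, $\phi\le\omega\le\kappa$, and $\tau=ce^{ck/d}\beta\sqrt s/\omega$.
\item[(d)] $k\ge k_0$, $\phi\ge\omega$, $\sqrt s\le\kappa\omega$, and $\tau=c\omega\sqrt s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=Y/(1+s)$. If $X$ were standard normal, then $m$ would be $\normal(0,I/(1+s))$, and $X$ given $m$ would be $\normal(m,sI/(1+s))$. Probabilities under $\nu$ are at most $1/\beta$ times those in this Gaussian model.

Under $\nu$, Fact~\ref{f:hyper} gives $\E|K^{1/2}(m-X)|^2\le s+Ls^2\le2s$. In cases (a)--(c) we therefore have $\phi(m)\le16\omega$ with probability at least $0.99$. Let $\pi$ be the probability of $\phi(m)\le16\omega$ in the Gaussian model. Lemma~\ref{lem:level} gives $\pi\le C\omega$, and $\pi\le C\omega e^{-c/a^2}$ in cases (a) and (c).

Let $\mathcal E$ be a set of pairs $(x,m)$. Suppose that for each $m$ there is a direction such that, for every $y$, the set $\{x:(x,m)\in\mathcal E,\ |p(x)-y|\le\tau\}$ has length at most $\lambda$ on each line in that direction. Conditioning on $m$ and $X'$ in the Gaussian model gives
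\begin{equation}\label{eq:master}
\Prob(|p(X)-p(X')|\le\tau)\le0.01+\Prob((X,m)\notin\mathcal E)+\frac{C\pi\lambda}{\beta\sqrt s}.
\end{equation}

\medskip\noindent\textbf{Proof of (a).}
Let $\mathcal E$ be everything and use the direction $v$. Along it $p$ has second derivative of modulus $a$, if we choose $v$ to be an eigenvector of $A_1$. So $\lambda=C\sqrt{\tau/a}$. The last term of \eqref{eq:master} is at most $Ca^{-1/2}e^{-c/a^2}\sqrt\tau/\beta\le C\sqrt\tau/\beta$.

\medskip\noindent\textbf{Proof of (b).}
Let $\mathcal E$ be defined by $|\nabla p(x)|\ge\kappa\omega$ and $|A_1(x-m)|\le\kappa\omega/4$. It has probability $1-o(1)$ by Markov's inequality. On $\mathcal E$, the derivative of $p$ at $x$ in the direction of $\nabla p(m)$ is at least $\kappa\omega/2$. So $\lambda=4\tau/(\kappa\omega)$, and the last term is at most $C\tau/(\kappa\beta\sqrt s)$.

\medskip\noindent\textbf{Proof of (c).}
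The set $\{\phi\le1/4\}$ has Gaussian measure at least $\beta$, so $a>1/\ell$. The vector $G(x)^Tv$ equals $G_0(v)^Tx$ plus a constant. By Lemma~\ref{lem:level} and Fact~\ref{f:rank}, $|G(X)^Tv|\ge a/3$ with probability $1-o(1)$.

For $z\sim\normal(0,I_k)$ put $p_z=k^{-1/2}\sum_jz_jp_j$. Then $\partial_vp_z(X)=\ip z{G(X)^Tv}$ has modulus at least $a/300$ with probability $0.98$, and $\|p_z\|\le2$ with probability $3/4$. Fixing a suitable $z$ and normalizing, we get a unit $p\in V$ for which $\mathcal E=\{|\partial_vp(x)|\ge ca\}$ has probability at least $0.9$. Now $\lambda=C\tau/a$. We conclude from \eqref{eq:master}, since $a^{-1}e^{-c/a^2}\le Ce^{-c/(2a^2)}$ and $a^2\le d/k$.

\medskip\noindent\textbf{Proof of (d).}
First let $X'$ be a conditionally independent copy of $X$ given $Y$. Let $f\le\zeta^{-2}$ be the density of $\nu$ relative to $\normal(0,I)$, and let $\bar f(Y)$ be its conditional mean in the Gaussian model. Relative to that model, $(X,Y,X')$ has density $f(X)f(X')/\bar f(Y)$. This is at most $\zeta^{-5}$ outside the event $\bar f(Y)\le\zeta$, which has probability at most $\zeta$.

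In the Gaussian model, $U=(X+X')/2$ is independent of $X-X'\sim\normal(0,2sI/(1+s))$. So by Facts~\ref{f:hyper} and~\ref{f:rank} the inequalities
\[
|K^{1/2}(X-X')|\le L\sqrt s,\qquad |G(U)^T(X-X')|\ge\tfrac12\sqrt s\,\phi(U)
\]
fail there with probability at most $\zeta^{12}$. Hence they fail under $\nu$ with probability $o(1)$. The first gives $\phi(U)\ge\omega/2$. Since $p_z(X)-p_z(X')=\ip z{G(U)^T(X-X')}$, choosing $z$ as in (c) gives a unit $p$ with $\Prob(|p(X)-p(X')|\le2\tau)\le1/4$.

Finally let $\rho(Y)=\sup_y\Prob(|p(X)-y|\le\tau\mid Y)$. The last bound gives $\E\rho(Y)^2\le1/4$. So $\E\rho(Y)\le1/2$, which covers every $X'$.
\end{proof}

\subsection{Initialization with Empirical Moments}\label{sec:init}

\begin{definition}[Admissible and Close References]
Let $\zeta\le w\le\kappa$. The reference is \emph{$w$-admissible} if $\|\Delta\|\le L$, $T\succeq w^2I$, and for $X\sim P$ and all unit vectors $v$,
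\[
\E\ip vX^2\le L,\qquad \E\ip vX^6\le L\zeta^{-2}.
\]
It is \emph{close} if $\|\Delta\|\le L$ and $\|\Delta\|_{\op}\le0.1$.
\end{definition}

The exponent in $L$ will increase in only $O(1/\theta)$ rounds, so it remains a constant. By Fact~\ref{f:hyper}, a close reference is $\kappa$-admissible.

Let $W$ be spanned by the eigenvectors of $T$ with eigenvalue below $1/2$, and write $x=x_W+x_\perp$. These are the directions in which the reference is too narrow. For a $w$-admissible reference,
\begin{equation}\label{eq:adm}
\dim W\le L,\quad \|T\|_2\le L,\quad |T^{-1/2}h|\le L,\quad
\E|X_W|^6\le LH,\quad\text{where } H=\min\{w^{-4},\zeta^{-2}\}.
\end{equation}
The first two bounds follow from $\|I-T\|_F\le L$. For the third, $T^{1/2}X-T^{-1/2}h$ is standard normal under $\gamma^*$. Its mean under $P$ has norm at most $L$ by Fact~\ref{f:hyper}, and $|\E X|\le L$. It follows that $\|x_W\|_{L^2(\gamma^*)}\le L/w$. By Fact~\ref{f:hyper} again, $\E|X_W|^6\le(L/w)^4\E|X_W|^2+1\le Lw^{-4}$. Only the alternative $L\zeta^{-2}$ uses the assumption on sixth moments.

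\begin{lemma}[First Reference]\label{lem:init}
Let $\gamma$ have the empirical mean and covariance of $\lceil N\rceil$ samples. Replace $S$ by $S\cap\{|x|^2\le d+L\sqrt d\}$, for a suitable fixed $L$. With probability $1-o(1)$, this removes a fraction $o(1)$ of the mass of $P$, and $\gamma$ is $\zeta$-admissible for the new $P$.
\end{lemma}

\begin{proof}
We start in the coordinates of $\gamma^*$, where the empirical moments are $\mu_0,\Sigma_0$. Fact~\ref{f:hyper}, applied to $b^Tx$ and $x^TAx-\tr A$, gives $|\E X|\le L$ and $\|\E XX^T-I\|_F\le L$. Each entry of $X$ and $XX^T$ has variance at most $L$, and $N\ge d^2$. So $|\mu_0|\le L$ and $\|\Sigma_0-I\|_F\le L$ with probability $1-o(1)$. This gives $\|\Delta\|\le L$.

Since $d/N\le\zeta^2$, Fact~\ref{f:vc} gives, with probability $1-\zeta$, for all unit $v$ and all $y>0$,
\[
P(|\ip v{X-\mu_0}|>y)\le2\hat P(|\ip v{X-\mu_0}|>y)+L\zeta^2 .
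\]
At $y=\alpha/2$ the left side is at least $0.6$, because $P\le\gamma^*/\alpha$. Hence $\Sigma_0\succeq\alpha^2I/16$. Next multiply by $2y$, integrate up to $y=L$, and bound the tail by Fact~\ref{f:hyper}. This gives $\E\ip v{X-\mu_0}^2\le2v^T\Sigma_0v+L\zeta^2\le Lv^T\Sigma_0v$.

In the coordinates of $\gamma$ we now have $T\succeq\alpha^2I/16\succeq\zeta^2I$ and the bound on second moments. The polynomial $|x_\perp|^2-d$ has $L^2(\gamma^*)$ norm at most $L\sqrt d$. So $\big||X_\perp|^2-d\big|\le L\sqrt d$ except with probability $\zeta^{100}$. As $\E|X_W|^2\le L$, the ball has mass $1-o(1)$.

Inside the ball, $|X_W|^2\le L\min\{\sqrt d,\alpha^{-2}\}\le L/\zeta$ except with probability $2\zeta^{100}$. By Fact~\ref{f:hyper} and Cauchy--Schwarz, the exceptional event contributes at most $1$ to $\E|X_W|^6$. So $\E|X_W|^6\le L\zeta^{-2}$ under the new $P$. Directions in $W^\perp$ have sixth moment at most $L$ by Fact~\ref{f:hyper}.
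\end{proof}

From now on $S$ and $P$ denote the trimmed set and distribution, and samples outside the ball are discarded. We have $P\le2\gamma^*/\alpha\le\gamma^*/\zeta$.

\subsection{Pairs and the Spectrum of Their Gram Matrix}\label{sec:pairs}

Throughout this subsection the reference is $w$-admissible.

\subsubsection{A Single Pair}

A \emph{pair} with scale $s\le\kappa$ and cap $M\le\zeta^{-2}$ is generated as follows. Draw $X\sim P$ and put $Y=X+\sqrt sZ$. Draw up to $\lceil M\rceil$ independent proposals from
\[
\gamma(\cdot\mid Y)=\normal\big(Y/(1+s),\,sI/(1+s)\big),
\]
and let $X'$ be the first one that the oracle accepts. If there is none, the pair \emph{fails} and $X'=X$. Define $u\in\Pol$, the number $t$ and the function $\psi$ by
\[
\ip up=p(X)-p(X'),\qquad t=\ip u\Delta,\qquad \psi(t)=(t-2\tanh(t/2))^2 .
\]
Note that $\psi(t)\le\min\{t^6,|t|^3\}$.

A \emph{narrowing} of $\gamma^*$ is a Gaussian $\gamma'\propto\exp(-\frac12x^TT'x+h^Tx)$ such that $T'-T$ is supported on $W$ and $0\preceq T'-T\preceq I$. This includes $\gamma^*$ itself. We write $\gamma'_Y$ for the law of $Y$ when $X\sim\gamma'$.

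\begin{lemma}[Properties of a Pair]\label{lem:pair}
\leavevmode
\begin{enumerate}
\item Given the unordered pair $\{X,X'\}$, the mean of $u$ is $\tanh(t/2)\,u$.
\item $\E\psi(t)\le LHs^3$.
\item If the reference is close, then $\|\ip up\|_{L^{12}}\le L\sqrt s\,\|p\|$ for all $p\in\Pol$.
\item Let $\gamma'$ be a narrowing with $P\le\gamma'/\beta$ on a set $E$. For every set $\mathcal B$,
\[
\Prob(X\in E,\ Y\in\mathcal B,\ \text{the pair fails})\le o(1)+\frac{3\gamma'_Y(\mathcal B)}{\beta M}.
\]
In particular, a pair with $M\ge1/(\kappa\alpha)$ fails with probability $o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On success, the density of $(X,Y,X')$ is $e^{\Delta(x)}1_S(x)1_S(x')\gamma(x\mid y)\gamma(x'\mid y)$ times a function of $y$. So the two orders of the pair have odds $e^t$. This proves part 1; the expression $\tanh(t/2)u$ does not depend on the order.

Put $\rho=1/(1+s)$. Given $X=x$, each proposal has the law of $X''=\rho x+\sqrt{1-\rho^2}Z'$ with $Z'$ standard normal, and
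\begin{equation}\label{eq:step}
\begin{split}
p(x)-p(X'')={}&\tfrac{1-\rho^2}2(x^TAx-\tr A)+(1-\rho)b^Tx\\
&-\sqrt{1-\rho^2}\,\ip{\rho Ax+b}{Z'}-\tfrac{1-\rho^2}2(Z'^TAZ'-\tr A).
\end{split}
\end{equation}
Restricted to success, the law of $X'$ given $x$ is at most $\lceil M\rceil$ times that of $X''$. By Fact~\ref{f:hyper}, the conditional $L^{12}$ norm of $\ip up$ is at most
\[
L\big(\sqrt s\,(\|p\|+|Ax|)+s|x^TAx-\tr A|+s|b^Tx|\big).
\]
For a close reference, the three polynomials in $x$ have $L^2(\gamma^*)$ norm at most $L\|p\|$. So Fact~\ref{f:hyper} gives part 3.

For $p=\Delta$ the matrix $A=I-T$ preserves $W$. The argument just given applies on $W^\perp$, where $T\succeq I/2$. So the conditional norm of $t$ is at most
\begin{equation}\label{eq:tnorm}
\sqrt s\,F(x)+L(\sqrt s\,|x_W|+s|x_W|^2),\qquad\text{where }\E F(X)^6\le L .
\end{equation}
Use $\psi\le t^6$ if $s|x_W|^2\le1$, and $\psi\le|t|^3$ otherwise. In both cases $\E[\psi(t)\mid x]\le Ls^3(F^6+|x_W|^6)$. Part 2 follows from \eqref{eq:adm}.

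For part 4, let $\Delta'=\log(\gamma'/\gamma)$. The bound \eqref{eq:tnorm} also holds for $\Delta'(x)-\Delta'(X'')$, so $\E|\Delta'(X)-\Delta'(X'')|\le L\sqrt s=o(1)$. By Jensen's inequality,
\[
\frac{\gamma'(X\mid Y)}{\gamma(X\mid Y)}\le\exp\big(\Delta'(X)-\E[\Delta'(X'')\mid Y]\big).
\]
So this ratio is at most $3$ with probability $1-o(1)$. On that event, the probability in question is at most
\[
\frac3\beta\int_{\mathcal B}\gamma(S\mid y)\big(1-\gamma(S\mid y)\big)^M\,d\gamma'_Y(y)\le\frac{3\gamma'_Y(\mathcal B)}{\beta M}.\qedhere
\]
\end{proof}

\subsubsection{Pooling Scales and Caps}

Let $\bar M$ be the least power of $1/\kappa$ that is at least $1/(\kappa\alpha)$. A \emph{batch} of size $R$ consists of
\[
n_M=\lceil R\min\{N,Q/M\}\rceil
\]
independent pairs for each $s\in\{\kappa,\kappa^2,\dots,\zeta^3\}$ and each $M\in\{1,\kappa^{-1},\dots,\bar M\}$. We always take $R$ at least a large constant. A batch costs $O(RN)$ samples and $O(RQ)$ queries, and $n_M\ge R(d^2+\zeta^{-3})$.

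Pairs with a large scale are more biased, so we give them less weight. Put $B_1=1$ and $B_2=d+1/\zeta$. For $i=1,2$, define the weight of a pair and the Gram matrix of the batch by
\[
q_i=\min\Big\{1,\frac{RB_i\kappa^6}{n_MHs^3}\Big\},\qquad J_i=\sum_{\text{pairs}}q_i\,uu^T .
\]

\begin{proposition}[Spectrum of the Gram Matrices]\label{prop:spectrum}
Let $1\le g\le\kappa^{-1/2}$ and $\beta=g\kappa\zeta/w$. Let $\gamma'$ be a narrowing with $T'\succeq\kappa^2I$, such that $P\le\gamma'/\beta$ on a set $E_0$ with $P(E_0)\ge1/2$. Write $\lambda'_k$ for eigenvalues relative to $\|\cdot\|_{\gamma'}$. With probability $1-o(1)/R$,
\[
\lambda'_1(J_1)\ge cRg,\qquad \lambda'_2(J_1)\ge cR\kappa^{-6},\qquad
\lambda'_k(J_2)\ge cRB_2\min\{ge^{ck/d},\kappa^{-6}\}\quad(k\ge k_0).
\]
\end{proposition}

\begin{proof}
The sets $\{u:|\ip up|>\tau\}$ have VC dimension $O(d^2)$. By Fact~\ref{f:vc} we may assume that, in every group $(s,M)$, each such set of probability at least $\theta/10$ contains a constant fraction of the pairs. By the Courant--Fischer theorem, it then suffices to find a suitable unit $p$ in each subspace $V$ of the given dimension. We work in the coordinates of $\gamma'$.

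\medskip\noindent\textbf{Layers.}
Let $\phi$ be the level function of $V$, and let $\omega_0\in[\zeta,\kappa]$ be chosen below. Cut $E_0$ into the lowest layer $\{\phi\le\omega_0\}$ and the higher layers $\{\kappa\omega<\phi\le\omega\}$, where $\omega=\omega_0\kappa^{-j}\le\kappa^{-2}$ and $j\ge1$. Since $\phi\le\|G\|_F$, Fact~\ref{f:hyper} shows that these miss only $o(1)$ of the mass of $E_0$. So some layer $E$, with upper end $\omega$, has $P(E)\ge\theta/3$. The measure $\nu=P(\cdot\mid E)$ is at most $C\gamma'/\beta$, and $\beta\le C\omega$ by Lemma~\ref{lem:level}.

Suppose that $p$ is $\tau$-unpredictable under $\nu$ at a scale $s$ with $\zeta^3\le s\le\min\{\omega^2,\kappa^3\}$. We claim that
\begin{equation}\label{eq:three}
\frac{J_i(p)}{RB_i}\ge c\min\Big\{\frac{\tau^2N}{B_i},\ \frac{\tau^2\kappa^4Q\beta}{B_i\omega},\ \frac{\tau^2\kappa^{15}}{Hs^3}\Big\},
\qquad\text{where }J_i(p)=\sum q_i\ip up^2 .
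\end{equation}
Take the group with the least scale $\bar s\ge\kappa^{-2}s$ and the least cap $M\ge\min\{\kappa^{-3}\omega/\beta,\bar M\}$. In our coordinates its noise has covariance $\bar sT'$, which lies between $sI$ and $L\kappa^{-3}sI$. So $|\phi(Y)-\phi(X)|\le L\kappa^{-3/2}\omega$ except with probability $\zeta^{100}$.

Let $\mathcal B=\{\phi\le\kappa^{-2}\omega\}$. Then $Y\in\mathcal B$ with probability $1-o(1)$ when $X\sim\nu$. Also $\gamma'_Y(\mathcal B)\le C\kappa^{-2}\omega$ by Lemma~\ref{lem:level}. By part 4 of Lemma~\ref{lem:pair}, a pair with $X\in E$ fails with probability $o(1)$. The accepted proposal is generated from $Y$ alone. Hence $|\ip up|>\tau$ with probability at least $P(E)(1/2-o(1))\ge\theta/10$. The total weight of the group is at least $R\min\{N,Q/M,B_i\kappa^6/(H\bar s^3)\}$. Since $M\le\kappa^{-4}\omega/\beta$ and $\bar s\le\kappa^{-3}s$, we get \eqref{eq:three}.

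\medskip\noindent\textbf{Choice of scales.}
For $J_1$ and $k=1$ take $\omega_0=\kappa^{-10}\zeta$. For $J_2$ and $k\ge k_0$ take $\omega_0=\min\{\kappa,\kappa^{-10}\sqrt\beta\}$, and put $s_0=\kappa^{-21}\zeta w\le\omega_0^2$. The four rows below use cases (a)--(d) of Lemma~\ref{lem:unpred}, in that order. In the last row $\kappa\omega$ plays the role of $\omega$. The last three columns are lower bounds for the three terms of \eqref{eq:three}. Constant factors are omitted.
\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll|lll}
 & layer & $s$ & $\tau^2$ & samples & queries & weight\\\hline
$J_1$ & lowest & $\omega_0^2$ & $\beta^4$ & $g^4$ & $\kappa^{-26}$ & $\kappa^{79}\zeta^{-2}$\\
$J_1$ & higher & $\min\{\kappa^4\omega^2,\kappa^{20}\zeta w\}$ & $\kappa^2s\beta^2$ & $\kappa^{-16}$ & $\kappa^{-11}$ & $\kappa^{-21}$\\
$J_2$ & lowest & $s_0$ & $e^{ck/d}s_0\beta^2/\omega_0^2$ & $ge^{ck/d}$ & $\kappa^{-26}$ & $\kappa^{78}\zeta^{-1/2}$\\
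$J_2$ & higher & $\kappa^2s_0$ & $\kappa^4s_0\omega^2$ & $\kappa^{-16}$ & $\kappa^{-52}$ & $\kappa^{78}\zeta^{-1/2}$
\end{tabular}
\end{center}
The first two rows follow by substituting
\[
N\ge\zeta^{-4},\quad Q\ge\kappa^{-40}\zeta^{-4},\quad \beta\ge g\zeta,\quad \beta w\ge\kappa\zeta,\quad H\le w^{-4}.
\]
In the second row we also use $\kappa^{-11}\zeta\le\omega\le\kappa^{-2}$, which gives $s/\omega\ge\kappa^{22}\zeta w$. The last two rows follow from
\[
N\ge cB_2\zeta^{-2},\quad Q\ge\kappa^{-40}B_2\zeta^{-5/2},\quad s_0\beta=g\kappa^{-20}\zeta^2,\quad
w^3H=\min\{w^{-1},w^3\zeta^{-2}\}\le\zeta^{-1/2}.
\]
There we use $\omega_0\le\kappa^{-10}\sqrt\beta$ in the lowest layer and $\omega\ge\sqrt\beta$ in the higher ones. Since $\zeta\le\kappa^{1000}$, all these bounds except $g^4$ and $ge^{ck/d}$ exceed $\kappa^{-6}$. This proves the first and third assertions.

\medskip\noindent\textbf{The second eigenvalue.}
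Let $\dim V=2$. The function $p\mapsto\lambda_{\max}(A)+\lambda_{\min}(A)$ is odd and continuous, so it vanishes at some unit $p\in V$. Apply the argument for $k=1$ to this $p$. By part 4 of Lemma~\ref{lem:level}, the lowest layer has mass at most $L\omega_0^2/\beta=o(1)$. So the second row applies.
\end{proof}

For a narrowing with $T'\succeq\kappa^2I$, equations \eqref{eq:coords} and \eqref{eq:adm} give
\begin{equation}\label{eq:distort}
\|p\|/L\le\|p\|_{\gamma'}\le L\kappa^{-2}\|p\|,
\end{equation}
and the same holds for $\|\cdot\|_{\op}$. In particular $\lambda_k(J_i)\ge\lambda'_k(J_i)/L$.

\subsection{Analysis of the Algorithm -- Proof of Theorem~\ref{thm:main}}\label{sec:analysis}

\subsubsection{Combining Two Regressions}

Let $U_i$ be spanned by the bottom $k_0$ eigenvectors of $J_i$, and let $\Pi$ be the orthogonal projection onto $U_1+U_2$. When $J_1$ is invertible, so is $J_2\succeq J_1$, and the estimate from a batch is
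\[
\hat\Delta=\Pi\hat\Delta_1+(I-\Pi)\hat\Delta_2,\qquad \hat\Delta_i=2J_i^{-1}\sum q_iu .
\]
We have $\hat\Delta_i-\Delta=\bias_i+\xi_i$, where
\[
\bias_i=J_i^{-1}\sum q_i(2\tanh(t/2)-t)u,\qquad \xi_i=2J_i^{-1}\sum q_i(1-\tanh(t/2))u .
\]
Condition on the unordered pairs. This fixes $J_i$, $\Pi$ and $\bias_i$, and the signs of the vectors $u$ remain independent. Since $q_i\le1$, part 1 of Lemma~\ref{lem:pair} and Hoeffding's lemma show that $\xi_i$ has proxy $4J_i^{-1}$.

Least squares is a projection, so $J_i(\bias_i)\le\sum q_i\psi(t)$. By part 2 of Lemma~\ref{lem:pair} and Markov's inequality, this sum is at most $LRB_i\kappa^6$ with probability $1-o(1)$. Put $\bias=\Pi\bias_1+(I-\Pi)\bias_2$. On that event,
\begin{equation}\label{eq:bias}
\lambda_1(J_1)\ge R/L\quad\text{and}\quad\lambda_{k_0+1}(J_2)\ge RB_2/L\qquad\Longrightarrow\qquad\|\bias\|\le L\kappa^3 .
\end{equation}
For a close reference we use part 3 and Chebyshev's inequality instead. In each group, $\sum\psi(t)\le Ln_Ms^3\|\Delta\|^6$ except with probability $1/n_M$. The conclusion of \eqref{eq:bias} then improves to $\|\bias\|\le L\kappa^3\|\Delta\|$, with probability $1-o(1)/R$.

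\subsubsection{Widening the Reference}

We use two observations about symmetric matrices. To \emph{shrink} $\hat A$ by $\chi$ is to move each eigenvalue by $\chi$ towards zero, stopping at zero.
\begin{enumerate}
\item[(O1)] If $\|\hat A-A\|_2\le\chi$, then the shrunk matrix $\tilde A$ satisfies $\|\tilde A-A\|_2\le2\chi$ and $\|\tilde A\|_F\le\|A\|_F$. The second bound is Weyl's inequality for singular values.
\item[(O2)] Let $\tilde T\succ0$, $\|I-\tilde T\|_F\le L$ and $\|E\|_F\le L$. If $\tilde T^{-1/2}E\tilde T^{-1/2}$ has spectral norm at most $5$, then it has Frobenius norm at most $L$. Indeed, its block on the subspace where $\tilde T\succeq I/2$ has Frobenius norm at most $2\|E\|_F$, and the remainder has rank at most $L$.
\end{enumerate}

\begin{lemma}[Widening]\label{lem:widen}
Given a $w$-admissible reference with $w\le\kappa^{1.1}$ and a batch of constant size, we can compute a reference that is $w\kappa^{-0.1}$-admissible with probability $1-o(1)$.
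\end{lemma}

\begin{proof}
Test whether $\lambda_1(J_1)\ge R\kappa^{-0.49}$ and $\lambda_{k_0+1}(J_2)\ge RB_2\kappa^{-0.49}$. If the test fails, keep the reference.

To justify this, suppose that $T$ has an eigenvalue below $w^2\kappa^{-0.2}$. Form $T'$ by raising the eigenvalues of $T$ below $\kappa^{0.1}$ to $\kappa^{0.1}$, and let $\gamma'$ be the resulting narrowing. The set $E_0=\{x^T(T'-T)x\le1\}$ has mass $1-o(1)$, because $\E|X_W|^2\le L$. Also
\[
\E_{\gamma^*}e^{-x^T(T'-T)x/2}\le(\det T/\det T')^{1/2}\le w\kappa^{-0.15}.
\]
So $P\le2w\kappa^{-0.15}\gamma'/\zeta$ on $E_0$. Proposition~\ref{prop:spectrum} applies with $g=\kappa^{-1/2}$, and the test passes with probability $1-o(1)$.

Now suppose that the test passes. Then \eqref{eq:bias} applies and $\E\|\Pi\xi_1\|^2\le8k_0\kappa^{0.49}$. Moreover $(I-\Pi)\xi_2$ has proxy $4\kappa^{0.49}I/d$. By Fact~\ref{f:net}, $\|\hat\Delta-\Delta\|_{\op}\le\chi:=\kappa^{0.22}$ with probability $1-o(1)$.

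Shrink the matrix of $\hat\Delta$ by $\chi$ to get $\tilde A$. Form $\tilde T$ by raising the eigenvalues of $I-\tilde A$ below $\chi$ to $\chi$. By (O1), $\|\tilde T-T\|_2\le5\chi$ and $\|I-\tilde T\|_F\le L$. Hence
\[
T/6\preceq\tilde T\preceq(6\chi/w^2)\,T .
\]
The new reference is $\normal(0,\tilde T^{-1})$. In its coordinates, $T$ becomes $\tilde T^{-1/2}T\tilde T^{-1/2}\succeq w^2\kappa^{-0.2}I$. This matrix is within $L$ of $I$ in Frobenius norm by (O2). The vector $h$ becomes $\tilde T^{-1/2}h$, of norm at most $L$ by \eqref{eq:adm}. The moment bounds persist because $\|\tilde T\|_2\le L$.
\end{proof}

\subsubsection{The Poorly Determined Directions}

\begin{lemma}[Error Decomposition]\label{lem:sharp}
Let the reference be $\kappa$-admissible, and take a batch of size $R$ with $w=\kappa$. With probability $1-o(1)$ over the unordered pairs, $\hat\Delta-\Delta=\bias+e'+e''$, where conditionally on these pairs
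\[
\|\bias\|_*\le L\kappa,\qquad \E\|e'\|_*^2\le C/R,\qquad e''\text{ has proxy }\frac{\kappa^5}{Rd}I .
\]
If the reference is close, the probability is $1-o(1)/R$ and $\|\bias\|_*\le L\kappa\|\Delta\|$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:spectrum} with $\gamma'=\gamma^*$ and $g=1$. The bounds on $\bias$ follow from \eqref{eq:distort} and \eqref{eq:bias}. Write $\xi_i=\xi_i^-+\xi_i^+$ with $\xi_i^-\in U_i$ and $\xi_i^+\perp U_i$. Since $U_i$ is invariant under $J_i$, each part has as a proxy the corresponding block of $4J_i^{-1}$. The noise is
\[
\Pi\xi_1+(I-\Pi)\xi_2=\xi_1^-+\Pi(\xi_1^+-\xi_2^+)+\xi_2^+ .
\]
The proxy of $\xi_1^-$ has rank at most $k_0$ and is at most $4J_1^{-1}$. Therefore
\[
\E\|\xi_1^-\|_*^2\le\sum_{k\le k_0}4/\lambda'_k(J_1)\le C(1+k_0\kappa^6)/R\le C/R .
\]
Both $\xi_1^+$ and $\xi_2^+$ have proxy $L\kappa^6I/R$, and $\Pi$ has rank at most $2k_0$. By \eqref{eq:distort}, the middle term has expected squared $*$-norm at most $L\kappa^2/R$.

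Finally, diagonalize the proxy of $\xi_2^+$ in the $*$ inner product, with eigenvalues $c_1\ge c_2\ge\cdots$. They are all at most $L\kappa^2/R$. For $k\ge k_0$ we also have
\[
c_k\le\frac4{\lambda'_k(J_2)}\le\frac C{Rd}\big(e^{-ck/d}+\kappa^6\big).
\]
Hence $\sum_{k\le k_1}c_k\le C/R$, and $c_k\le C\kappa^6/(Rd)$ for $k>k_1$. Let $e''$ be the component of $\xi_2^+$ along the eigenvectors with $k>k_1$, and let $e'$ be the rest of the noise. By \eqref{eq:distort}, $e''$ has the stated proxy in the reference norm.
\end{proof}

\begin{lemma}[A Close Reference]\label{lem:close}
Given a $\kappa$-admissible reference and a batch of constant size, we can compute a reference that is close with probability $0.999-o(1)$.
\end{lemma}

\begin{proof}
For $R$ a large constant, Lemma~\ref{lem:sharp} and Fact~\ref{f:net} give $\|\bias+e'\|_*\le0.01$ and $\|e''\|_{\op}\le\chi:=\kappa^{2.4}$ with that probability. Obtain $\tilde\Delta$ by shrinking the matrix of $\hat\Delta$ by $\chi$. Applying (O1) to $\Delta+\bias+e'$ gives $\|\tilde\Delta\|\le L$. In the coordinates of $\gamma^*$, \eqref{eq:distort} gives $\|\tilde\Delta-\Delta\|_{\op}\le0.02+L\kappa^{-2}\chi\le0.03$. So $e^{\tilde\Delta}\gamma$, once normalized, is a Gaussian. It is close by \eqref{eq:coords} and (O2).
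\end{proof}

\subsubsection{The Remaining Directions}

The term $e''$ is small in each direction, but it has about $d^2$ directions. We remove it by giving each sample many partners.

\begin{lemma}[Refinement]\label{lem:refine}
Let the reference be close and $R\ge C$. With $O(RN)$ samples and $O(RQ)$ queries we can compute $\tilde\Delta$ such that, for every $\delta>0$, with probability $1-\delta-o(1)/R$,
\[
\|\tilde\Delta-\Delta\|\le L\kappa\|\Delta\|+C/\sqrt{R\delta}.
\]
\end{lemma}

\begin{proof}
Compute $\hat\Delta$ from a batch of size $R$. Then draw $n=\lceil R(d^2+d\kappa^{-5})\rceil$ new samples. From each one, generate $m=\lceil\kappa^{-5}\rceil$ conditionally independent pairs with scale $s=\kappa^4$ and cap $\bar M$. Let $\bar u$ and $J_3$ be the averages of $u$ and $uu^T$ over these $nm$ pairs. Let $\Pi_3$ project onto the bottom $k_1$ eigenvectors of $J_3$. The estimate is
\[
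\tilde\Delta=\Pi_3\hat\Delta+2J_3^{-1}(I-\Pi_3)\bar u,
\]
where the inverse is taken on the range of $I-\Pi_3$.

A subspace of dimension $k_1$ has $a^2\le1/k_0$. By Lemma~\ref{lem:level}, in the coordinates of $\gamma^*$ its level function exceeds $1/4$ with $P$-probability $1-o(1)$. Condition $P$ on this event and apply Lemma~\ref{lem:unpred}(d) at scale $s/2$. Pairs fail with probability $o(1)$, so the subspace contains a unit $p$ with $\Prob(|\ip up|>c\sqrt s)\ge1/3$. Now apply Fact~\ref{f:vc} to each of the $m$ families of $n$ independent pairs. We get $\lambda_{k_1}(J_3)\ge cs$, except with probability $me^{-cn}=o(1)/R$.

Put $z=(2-t)u$, with average $\bar z=2\bar u-J_3\Delta$. Then
\[
\|\tilde\Delta-\Delta\|\le\|\Pi_3(\hat\Delta-\Delta)\|+C\|\bar z\|/s .
\]
The projection $\Pi_3$ is independent of the batch, so $\E\|\Pi_3e''\|^2\le k_1\kappa^5/(Rd)\le1/R$. By Lemma~\ref{lem:sharp} and Markov's inequality, the first term obeys the stated bound.

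For the second term, part 1 of Lemma~\ref{lem:pair} gives $\E z=\E(2\tanh(t/2)-t)u$. Part 3 then gives
\[
\|\E z\|\le Ls^2\|\Delta\|^3,\qquad \E(2-t)^4\le C,\qquad \E\|z\|^2\le Lsd^2 .
\]
Let $p$ be a unit polynomial and condition on $X=x$. The first line of \eqref{eq:step} is at most $Cs(|x|^2+d)$ in modulus. By Fact~\ref{f:hyper}, the second line has $L^2$ norm at most $L\sqrt s(1+|x|)$ at the accepted proposal. Taking the supremum over $p$,
\[
\|\E[z\mid x]\|\le\big(Cs(|x|^2+d)+L\sqrt s\,(1+|x|)\big)\,\E[(2-t)^2\mid x]^{1/2}.
\]
Fact~\ref{f:hyper}, applied to $|x|^2-\E_{\gamma^*}|x|^2$, shows that $|X|^2$ has $L^4(P)$ norm at most $Cd+L\sqrt d$. Hence $\E\|\E[z\mid X]\|^2\le Cs^2d^2+Lsd$, and
\[
\frac{\E\|\bar z-\E z\|^2}{s^2}\le\frac1n\Big(Cd^2+\frac{Ld}s+\frac{Ld^2}{ms}\Big)\le\frac CR .
\]
Markov's inequality completes the proof.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

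Let $\eps_j=2^{-j}/100$, and let $j^*$ be the first index $j\ge0$ with $\eps_j\le\eps/10$. Put $\delta_j=2^{j-j^*}/2000$. The algorithm is as follows, with fresh samples in every round.
\begin{enumerate}
\item Compute the first reference and trim $S$, as in Lemma~\ref{lem:init}.
\item For $w=\zeta,\ \zeta\kappa^{-0.1},\ \dots,\ \kappa^{1.1}$, update the reference by Lemma~\ref{lem:widen}.
\item Make the reference close by Lemma~\ref{lem:close}.
\item For $j=0,\dots,j^*$, apply Lemma~\ref{lem:refine} with $R_j=C/(\eps_j^2\delta_j)$, and replace $\gamma$ by the Gaussian proportional to $e^{\tilde\Delta}\gamma$.
\item Return the mean and covariance of $\gamma$.
\end{enumerate}

Steps 1--3 take $O(1/\theta)$ rounds and succeed with probability $0.999-o(1)$. Round $j$ of step 4 starts with $\|\Delta\|\le L$ if $j=0$, and with $\|\Delta\|\le\eps_{j-1}$ otherwise. With probability $1-\delta_j-o(1)/R_j$ it yields $\|\tilde\Delta-\Delta\|\le\eps_j/4$. Passing to the coordinates of $\gamma^*$, and then to those of the new reference, costs a factor of at most $4$. So the new reference is close and has $\|\Delta\|\le\eps_j$.

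We have $\sum\delta_j\le0.001$ and $\sum1/R_j\le1$, so the total failure probability is below $1\%$ once $C_0$ is large. Also $\sum R_j=O(4^{j^*})=O(\eps^{-2})$. The algorithm therefore uses $O(N/\eps^2)$ samples and $O(Q/\eps^2)$ queries. With probability $1-o(1)$, trimming at most doubles the number of samples. By \eqref{eq:budget} these are the stated bounds. The remaining work is linear algebra in dimension $O(d^2)$.

At the end $\|\Delta\|_*\le\eps/5$. If $\Delta$ has coefficients $(A,b)$ in the coordinates of $\gamma^*$, then the output in those coordinates is $\hat\Sigma=(I+A)^{-1}$ and $\hat\mu=-(I+A)^{-1}b$. This gives \eqref{eq:goal}.\qed

\section{Lower bounds on samples and queries}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. All constants are now absolute.

\begin{lemma}[Samples]\label{lem:lbsamples}
Even if $S$ is known, $n\ge c(d^2+\alpha^{-4})/\eps^2$.
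\end{lemma}

\begin{proof}
Without truncation, learning a Gaussian to total variation distance $O(\eps)$ takes $\Omega(d^2/\eps^2)$ samples~\cite{ABH,DMR}, and \eqref{eq:goal} implies that accuracy. For the other term we may assume $\alpha\le0.1$. Let $S=\{|x_1|\le3\alpha\}$. Compare $\normal(0,I)$ with the Gaussian in which $x_1$ has variance $1/(1+5\eps)$ instead. Both give $S$ measure at least $\alpha$, and no estimate satisfies \eqref{eq:goal} for both. On $S$, the logarithm of their density ratio varies by at most $C\eps\alpha^2$. By Hoeffding's lemma, the truncated laws have Kullback--Leibler divergence at most $C\eps^2\alpha^4$. Pinsker's inequality gives $n\ge c/(\eps^2\alpha^4)$.
\end{proof}

If $\alpha\ge c$ or $d^2\le\alpha^{-3}$, this already implies the second bound of Theorem~\ref{thm:lower}. In the remaining case we use a random set whose local density cancels the perturbation of the Gaussian. The samples then carry almost no information, while most queries are answered negatively.

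\begin{lemma}[Samples and Queries]
If $\alpha\le c$ and $d^2\ge\alpha^{-3}$, then $n+q\ge c\,e^{-C\eps\sqrt{\log(1/\alpha)}}\,d^2/(\alpha\eps^2)$.
\end{lemma}

\begin{proof}
For uniformly random signs $\sigma=(\sigma_{ij})_{i<j}$ define
\[
p_\sigma(x)=\frac{20\eps}d\sum_{i<j}\sigma_{ij}x_ix_j=\tfrac12x^TA_\sigma x,\qquad
\gamma_\sigma=\normal(0,(I-A_\sigma)^{-1}).
\]
Call $\sigma$ typical if $\|A_\sigma\|_2\le C\eps/\sqrt d$. By a net argument this has probability at least $0.99$. Let $\Lambda=1+C\eps\sqrt{\log(1/\alpha)}$, and let $[y]$ denote $y$ clipped to $[-\Lambda,\Lambda]$. On the ball $|x|^2\le2d$ put
\[
\pi_\sigma(x)=10\alpha\,e^{-[p_\sigma(x)]}\le1/2,
\]
and put $\pi_\sigma=0$ outside. With $\gamma_\sigma$-probability at least $0.9$, a point lies in the ball and has $|p_\sigma|\le1$. So $\bar\alpha:=\int\pi_\sigma\,d\gamma_\sigma\ge2\alpha$. Let $P_\sigma=\pi_\sigma\gamma_\sigma/\bar\alpha$. In the \emph{ideal experiment}, we get $n$ samples from $P_\sigma$ and make $q$ adaptive queries, and a query at $x$ returns a fresh Bernoulli variable of mean $\pi_\sigma(x)$.

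\medskip\noindent\textbf{Reduction to the ideal experiment.}
Partition the ball into finitely many small cells, with a marked point in each. Put each cell in $S$ independently, with the probability given by $\pi_\sigma$ at its marked point. As the mesh tends to zero, $\gamma_\sigma(S)\to\bar\alpha$ in probability, so the instance is valid with probability tending to $1$.

The set and the samples have joint density $\Prob(S)\prod_i1_S(x_i)\gamma_\sigma(x_i)/\gamma_\sigma(S)$. Replace $\gamma_\sigma(S)$ by $\bar\alpha$, and discard the event that two samples share a cell. The resulting change in total variation tends to zero. After this change, the law of the samples tends to $P_\sigma^{\otimes n}$. Given the samples, their cells lie in $S$, and the other cells are still independent with their original probabilities. We can thus simulate the algorithm in the ideal experiment, by querying the marked point of each new cell. For a fine mesh the simulation succeeds with probability $0.98$.

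\medskip\noindent\textbf{Information in one step.}
Fix a typical $\sigma$, and let $\sigma^{ij}$ be $\sigma$ with one sign flipped. The flip changes $p_\sigma(x)$ by $40\eps|x_ix_j|/d$, which is at most $1$ on the ball. The squares of these changes sum to at most $C\eps^2$ there. So for any query, the divergences between the answers under $\sigma$ and under $\sigma^{ij}$ sum to at most $C\alpha e^\Lambda\eps^2$.

On the ball, $P_\sigma\propto e^{p_\sigma-[p_\sigma]}\normal(0,I)$. Let $f_{ij}$ be the change in $p_\sigma-[p_\sigma]$ caused by the flip. It is at most the change in $p_\sigma$, and it vanishes unless $|p_\sigma|\ge\Lambda-1$. The divergence for one sample is $\log\E e^{f_{ij}}-\E f_{ij}\le\E f_{ij}^2$. These divergences therefore sum to at most $C\eps^2P_\sigma(|p_\sigma|\ge\Lambda-1)$.

Under $\normal(0,I)$, Bernstein's inequality for the centered quadratic form $p_\sigma$ gives
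\[
\Prob\big(|p_\sigma|\ge C\eps(\sqrt y+y/\sqrt d)\big)\le2e^{-y}.
\]
Take $y=2\log(1/\alpha)\le d$. Since $P_\sigma\le2e^{|p_\sigma|}\normal(0,I)$, Cauchy--Schwarz yields $P_\sigma(|p_\sigma|\ge\Lambda-1)\le C\alpha$.

\medskip\noindent\textbf{Conclusion.}
By the chain rule, the divergences between the transcripts under $\sigma$ and under $\sigma^{ij}$ sum to at most $C(n+q)\alpha e^\Lambda\eps^2$. Suppose that this is below $cd^2$. By Pinsker's inequality, the total variation distance between them, averaged over all $\sigma$ and $ij$, is then at most $0.1$. As in Assouad's lemma, every estimator gets an expected fraction at least $0.45$ of the signs wrong.

On the other hand, \eqref{eq:goal} implies $\|\hat\Sigma^{-1}-(I-A_\sigma)\|_F\le2\eps$. The entries of $I-\hat\Sigma^{-1}$ then give at most $d^2/200$ wrong signs. So the simulation gets an expected fraction at most $0.05$ wrong, which is a contradiction.
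\end{proof}

\appendix

\section{Missing Proof from Section~\ref{sec:upper}}\label{app}

\subsection*{Proof of Claim~\ref{clm:mean}}

For $k=1$ we have $\E\phi(U)^2=\sigma^2\|A_1\|_F^2+|b_1|^2\ge0.9$. So let $k\ge k_0$. Let $F$ be spanned by the eigenvectors of $K$ with eigenvalue above $\ell^{-4}$, so that $\dim F\le\ell^4$. Let $\Pi$ project onto $F^\perp$, and write $G=G(U)$. Then
\begin{equation}\label{eq:app}
\phi(U)^2\ge\dist_r(\Pi G)^2\ge\|\Pi G\|_F^2-r\|G^T\Pi G\|_F .
\end{equation}

Since $A_j$ is symmetric, $\|\Pi A_j\|_F^2+|\Pi b_j|^2\ge\frac12(1-\|p_j|_F\|^2)$, where $p_j|_F$ is the restriction to $F$. By Bessel's inequality, $\sum_j\|p_j|_F\|^2$ is at most the dimension of the space of quadratics on $F$, which is at most $2\ell^8$. Hence
\[
\E\|\Pi G\|_F^2\ge0.45\,(1-2\ell^8/k)=0.45-o(1).
\]

The $(i,j)$ entry of $kG^T\Pi G$ is $\ip{\Pi\nabla p_i(U)}{\Pi\nabla p_j(U)}$. The matrix of means lies between $0$ and $I_k$, so its squared Frobenius norm is at most $k$. The variance of the $(i,j)$ entry is at most
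\[
2\|A_i\Pi A_j\|_F^2+2|A_i\Pi b_j|^2+2|A_j\Pi b_i|^2 .
\]
For every vector $y$ we have $\frac1k\sum_i|A_i\Pi y|^2=y^T\Pi K\Pi y\le\ell^{-4}|y|^2$. So the variances sum to at most $4k^2\ell^{-4}$, and
\[
\E\|G^T\Pi G\|_F^2\le1/k+4\ell^{-4}\le5\ell^{-4}.
\]
As $r=\lceil100\ell\rceil$, the last term of \eqref{eq:app} has expectation $o(1)$, and the claim follows.\qed

\end{document}
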